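\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tight Bounds for Contagious Sets in Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $r$-neighbor bootstrap percolation some vertices of a graph start out active, and any vertex with $r$ active neighbors becomes active too. Let $m(G,r)$ be the least number of initially active vertices that suffices to activate all of $G$.

Coja-Oghlan, Feige, Krivelevich and Reichman proved that $m(G,r)=O(n/d^{r/(r-1)})$ for $d$-regular graphs on $n$ vertices with $\lambda(G)=O(\sqrt d)$. For $r=2$ they raised the conjecture that any constant spectral gap gives the same bound. We prove that any constant spectral gap gives the stronger bound
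$$m(G,r)=O\Big(\frac{n}{d^{r/(r-1)}\log d}\Big),$$
for every fixed $r\ge2$ and all $n\ge d^{r/(r-1)}\log^3d$. This is best possible, and was previously known for binomial random graphs. For randomly chosen seeds we show that density $O(d^{-r/(r-1)})$ suffices.

We also show that graphs of minimum degree $d$ satisfy $m(G,2)=O(n\log\log d/d^2)$ if they have no 4-cycles, and $m(G,2)=O(n/d^2)$ if they have girth at least 7.
\end{abstract}

\tableofcontents

\section{Introduction}

Bootstrap percolation \cite{CLR} is a basic model of a cascade in a network. Let $G=(V,E)$ be a graph and let $r\ge2$ be an integer, the \emph{threshold}. Starting from a set $A_0$ of \emph{seeds}, we obtain $A_{t+1}$ by adding to $A_t$ all vertices with $r$ or more neighbors in $A_t$. The vertices of $A_t$ are \emph{active} after $t$ generations, and $\cl{A_0}$ denotes the set of vertices that are eventually active.

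\begin{definition}
A set $S\subseteq V$ is \emph{contagious} if $\cl S=V$. We write $m(G,r)$ for the size of a smallest contagious set.
\end{definition}

Every $d$-regular graph on $n$ vertices has $m(G,r)\le rn/(d+1)$ \cite{ABW,R}, with equality for unions of cliques.

\subsection{Contagious sets and the spectral gap: motivation}

Let $d=\lambda_1\ge\dots\ge\lambda_n$ be the adjacency eigenvalues of a $d$-regular graph, and let $\lambda=\max\{|\lambda_2|,|\lambda_n|\}$. The main theorem of Coja-Oghlan, Feige, Krivelevich and Reichman \cite{CFKR} states that $m(G,2)=O(n/d^2)$ if $\lambda=O(\sqrt d)$, and that $m(G,2)=O(n/l^2)$ if $\lambda\le d/\sqrt l$ with $l$ large. There $n$ is taken to be large in terms of $d$. Under the mere assumption $\lambda\le(1-\epsilon)d$ their bound is $O(n/d^{3/2})$. They put forward two conjectures: that $m(G,2)=O(n/d^2)$ whenever $\lambda\le(1-\epsilon)d$ for a fixed $\epsilon>0$, and that the same holds whenever $G$ has no 4-cycles.

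Random graphs do better still. For $G(n,d/n)$, Feige, Krivelevich and Reichman \cite{FKR} showed that $m(G,r)$ has order $n/(d^{r/(r-1)}\log d)$. One may therefore ask whether the logarithmic saving needs randomness of the graph. We show that a weak spectral gap is enough.

\subsection{Our results}

Throughout, $r\ge2$ is fixed and $d\ge4$. Hidden constants depend only on $r$ unless we say otherwise.

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-regular graph on $n\ge d^{r/(r-1)}\log^3d$ vertices with $\lambda_2\le(1-\frac1{\log d})d$. Then
$$m(G,r)=O\Big(\frac{n}{d^{r/(r-1)}\log d}\Big).$$
\end{theorem}

The same bound follows when $\lambda_2\le(1-\epsilon)d$ for a fixed $\epsilon>0$, since degrees $d<2^{1/\epsilon}$ can be absorbed into a constant depending on $\epsilon$. Thus Theorem~\ref{thm:main} proves the first conjecture of \cite{CFKR} with a factor $\log d$ to spare. It improves their bound even for Ramanujan graphs.

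No stronger spectral assumption gives a better bound. Indeed, random regular graphs have $\lambda\le2\sqrt{d-1}+o(1)$ \cite{F}, and they obey the following lower bound. It is known for $r=2$ (see \cite[Section 1.2]{FKR}), and the same argument covers all $r$.

\begin{proposition}\label{pro:lower}
For fixed $d$ and $n\to\infty$, a random $d$-regular graph satisfies $m(G,r)=\Omega\big(n/(d^{r/(r-1)}\log d)\big)$ with probability $1-o(1)$.
\end{proposition}

For graphs too dense for Theorem~\ref{thm:main}, the conjectured bound holds up to a small additive term.

\begin{theorem}\label{thm:all}
Let $0<\epsilon\le1$. Every $d$-regular graph with $\lambda_2\le(1-\epsilon)d$ satisfies $m(G,r)=O(\epsilon^{-13}n/d^{r/(r-1)}+\log\log d)$.
\end{theorem}

The main theorem of \cite{CFKR} uses independent random seeds. Such seeds cannot achieve the logarithmic saving: in random regular graphs their critical density for $r=2$ is asymptotic to $1/(2d^2)$ \cite{BP}. They do achieve the conjectured bound.

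\begin{theorem}\label{thm:random}
Fix $d$ and $0<\epsilon\le1$ with $p=(20r^2/(\epsilon d))^{r/(r-1)}<1$. Let $G$ be $d$-regular with $\lambda_2\le(1-\epsilon)d$, and make each vertex a seed independently with probability $p$. Then the seeds are contagious with probability $1-o(1)$ as $n\to\infty$.
\end{theorem}

Our last result comes within a factor $\log\log d$ of the second conjecture. It also lowers the girth needed for the bound $O(n/d^2)$ from $2\log\log d$ to 7.

\begin{theorem}\label{thm:girth}
Let $G$ have minimum degree at least $d$. If $G$ has no 4-cycles then $m(G,2)=O(n\log\log d/d^2)$. If $G$ has girth at least 7 then $m(G,2)=O(n/d^2)$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
\textbf{Assumption}&\textbf{Bound in \cite{CFKR}}&\textbf{This paper}\\\hline
$\lambda=O(\sqrt d)$&$n/d^2$&$n/(d^2\log d)$\\\hline
$\lambda\le(1-\epsilon)d$&$n/d^{3/2}$&$n/(d^2\log d)$\\\hline
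$\lambda\le(1-\epsilon)d$, no 4-cycles&$n\log d/d^2$&$n/(d^2\log d)$\\\hline
No 4-cycles&$n/d^{7/4}$&$n\log\log d/d^2$\\\hline
Girth at least 7&$n\log d/d^2$&$n/d^2$\\\hline
\end{tabular}
\caption{Orders of the upper bounds on $m(G,2)$, for fixed $\epsilon$. The first three rows assume $n\ge d^2\log^3d$.}
\end{table}

We do not know whether $\log\log d$ can be replaced by a constant in Theorem~\ref{thm:all} or Theorem~\ref{thm:girth}. Either improvement, applied to incidence graphs, would show that every finite projective plane is generated by boundedly many points and lines. The best bound we know of for planes of order $q$ is $O(\log\log q)$; see \cite{Mi}. Unlike \cite{CFKR}, we do not estimate the number of generations, and we make no claims about running time.

\subsection{Overview of proof techniques}

Put $M=n/d^{r/(r-1)}$. An inactive vertex with $r-1$ active neighbors is \emph{excited}. The proof of Theorem~\ref{thm:main} has two parts.

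The first part (Section~\ref{sec:regular}) uses no expansion. It shows that in any regular graph $O(M/\log d)$ seeds can activate $M\log^{14}d$ vertices. A single seed activates a whole connected set of excited vertices. This observation is from \cite{CFKR}, and the idea of using it in stages, with components of growing size, is from \cite{FKR}. To obtain a logarithmic saving, both papers find the components by exposing random edges. In a fixed graph we randomize the active set instead. The events that vertices become excited are then dependent, but they are positively correlated. A weighted double count shows that this correlation forces either large components or a large cascade.

The second part (Section~\ref{sec:spectral}) replaces the tree embeddings of \cite{CFKR}. Once a cascade has stopped, every inactive vertex has fewer than $r$ active neighbors, so edge expansion of the active set turns into vertex expansion. We try many alternative batches of seeds and combine a few whose boundaries overlap. This raises the number of excited vertices from about $xn/d$ to about $x^{5/4}n/d$ for $O(Mx^{-1/4}+1)$ seeds. This part alone gives Theorem~\ref{thm:all}.

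Theorem~\ref{thm:random} combines the same property of stopped cascades with positive correlation. Theorem~\ref{thm:girth} uses a greedy algorithm which, like the one in \cite{CFKR}, accumulates excited vertices. Ours departs from the greedy choice when it can create edges between excited vertices.

\subsection{Related work}

To our knowledge, the bounds of \cite{CFKR} were the best available for the classes of graphs considered here. The theorem of \cite{FKR} holds for $1\ll d\ll(n\log\log n/\log^2n)^{(r-1)/r}$, so the range of degrees in Theorem~\ref{thm:main} is the same up to a polylogarithmic factor. Random seeds were analyzed by Janson, {\L}uczak, Turova and Vallier \cite{JLTV} in $G(n,p)$, and by Balogh and Pittel \cite{BP} in random regular graphs. Angel and Kolesnik \cite{AK} found the sharp threshold for $G(n,p)$ to have a contagious set of size $r$. Guggiola and Semerjian \cite{GS} studied $m(G,r)$ in random regular graphs by methods of statistical physics.

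\section{Preliminaries and notation}

Logarithms are to base 2. We put
$$\theta=d^{-1/(r-1)},\qquad M=\theta n/d=n/d^{r/(r-1)}.$$
For disjoint sets $X,Y$, the number of edges between them is $e(X,Y)$. For $0<\epsilon\le1$, a $d$-regular graph is an \emph{$\epsilon$-expander} if
\begin{equation}\label{eq:exp}
e(X,V\setminus X)\ge\epsilon d|X|(n-|X|)/n\qquad\text{for all }X\subseteq V.
\end{equation}
This holds if $\lambda_2\le(1-\epsilon)d$ \cite[Theorem 9.2.1]{AS}, and it is our only use of eigenvalues.

A set $A$ is \emph{closed} if $\cl A=A$. The next lemma is from \cite{CFKR}.

\begin{lemma}\label{lem:closed}
In an $\epsilon$-expander, a closed set $A\ne V$ has $|A|\le(r-1)n/(\epsilon d)$.
\end{lemma}
\begin{proof}
Compare (\ref{eq:exp}) with $e(A,V\setminus A)\le(r-1)(n-|A|)$.
\end{proof}

We use three standard inequalities. Harris's inequality \cite{H} says that $\E[fg]\ge\E f\,\E g$ for increasing functions $f,g$ of independent bits. Chernoff's bound \cite[Theorem 4.4]{MU} gives $\Pr[X\ge t]\le2^{-t}$ for binomial $X$ and $t\ge6\E X$. Azuma's inequality \cite{AS} implies that a function of $n$ independent bits, each of which affects it by at most $c$, deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2c^2n)}$.

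\section{Activating many vertices in regular graphs}\label{sec:regular}

Let $T=\log^{14}d$. This section proves the following statement.

\begin{proposition}\label{pro:start}
Let $d$ be sufficiently large in terms of $r$, and let $G$ be any $d$-regular graph with $M\ge\log^3d$. For every $F\subseteq V$ with $|F|\le n/\sqrt d$ there is a set $S$ with $|S|=O(M/\log d)$ and $|\cl S\setminus F|\ge TM$.
\end{proposition}

Fix $G$ and $F$, and put
$$\sigma=\lceil M/\log d\rceil,\qquad\ell_*=\lceil2T\log d\rceil,\qquad\tau_*=(\log d)^{-r-40}.$$
Let $C_0\ge r$ be a constant depending on $r$, to be fixed at the end of the section. No hidden constant in the lemmas below depends on $C_0$. We assume throughout the section, for a contradiction, that
\begin{equation}\label{eq:H}
|\cl S\setminus F|<TM\qquad\text{whenever }|S|\le(C_0+1)\sigma.
\end{equation}

\begin{definition}
An \emph{$S$-block} is a subset of $\cl{S\cup\{v\}}\setminus F$ for some vertex $v$, called its \emph{key}. A set $Y$ is an \emph{$(s,\ell)$-reservoir} if there is a set $S$ with $|S|\le s$, called its \emph{base}, such that $Y$ is a disjoint union of at most $\lceil|Y|/\ell\rceil$ $S$-blocks.
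\end{definition}

If $|S|\le C_0\sigma$, then
\begin{equation}\label{eq:blocks}
\text{disjoint $S$-blocks of size at least $\ell_*$ have total size less than $TM$.}
\end{equation}
Indeed, (\ref{eq:H}) applies to $S$ together with any $\sigma$ keys. As $\sigma\ell_*\ge TM$, there are fewer than $\sigma$ blocks, and so it applies to $S$ together with all their keys.

We write $\mathcal R(\alpha,s,\ell,\tau)$ for the following statement:
\begin{quote}
every $W\subseteq V\setminus F$ with $|W|\ge\alpha n$ contains an $(s,\ell)$-reservoir of size $\lceil\tau n/d\rceil$.
\end{quote}
We shall prove it for increasing values of $\ell$, until it contradicts (\ref{eq:H}). We always have $\sqrt\theta\le\tau\le\tau_*$, and hence $\tau n/d\ge M/\sqrt\theta\ge\ell_*$.

\subsection{From reservoirs to a subgraph of large minimum degree}

We first show that sets of this size have few repeated neighbors.

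\begin{lemma}\label{lem:collision}
Let $\sqrt\theta\le\tau\le\tau_*$ and let $Y$ be a set of size $y=\lceil\tau n/d\rceil$. Let $h(v)$ be the number of neighbors of $v$ in $Y$. Then
$$\sum_{v\notin F,\ h(v)\ge r}h(v)\le\frac{dy}{\log^2d}.$$
\end{lemma}
\begin{proof}
Take as seeds $r$ batches, each of $\sigma$ independent uniform samples from $Y$. If $h=h(v)\ge r$, split the neighbors of $v$ in $Y$ into $r$ parts of size at least $h/(2r)$. The vertex $v$ is activated if the $i$th batch meets the $i$th part for every $i$. Since $1\le h\le d$, this has probability
$$\Omega\big(\min\{1,(\sigma h/y)^r\}\big)=\Omega\big(h\min\{1/d,(\sigma/y)^r\}\big).$$
By (\ref{eq:H}), the sum in the lemma is therefore $O\big(TM(d+(y/\sigma)^r)\big)$. Now $M\le\theta y/\tau$, $y/\sigma\le2\tau\log d/\theta$ and $\theta^{-r}=d/\theta$. So the sum is
$$dy\cdot O\big(T\theta/\tau+T\tau^{r-1}\log^rd\big),$$
which is at most $dy/\log^2d$ in our range of $\tau$.
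\end{proof}

\begin{lemma}\label{lem:host}
Let $1/\log d\le\alpha\le1/2$, $1\le\ell\le\ell_*$ and $\sqrt\theta\le\tau\le\tau_*$, and suppose that $\mathcal R(\alpha/12,s,\ell,\tau)$ holds. Let $W\subseteq V\setminus F$ with $|W|\ge\alpha n$. Then there are a number $\beta=\Theta(\tau^{r-1})$, vertex sets $S_0$ and $Q$, and a bipartite subgraph $H$ of $G-F$ with sides $Z\subseteq W$ and $Z'$, such that the following hold with $D=\alpha\beta d/32$.
\begin{enumerate}
\item $|S_0|\le2rs$ and $|Q|=O(\tau n/(d\ell))$.
\item $H$ has minimum degree at least $D\ge4\ell_*$, and $|Z|\ge2\beta Dn/d$.
\item Each vertex of $H$ has $r-1$ neighbors in $G$, called its \emph{helpers}, to which it is not adjacent in $H$. Each helper lies in $\cl{S_0\cup\{u\}}$ for some $u\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Remove $(s,\ell)$-reservoirs $Y_1,\dots,Y_L$ of size $\lceil\tau n/d\rceil$ from $V\setminus F$ until fewer than $\alpha n/12$ vertices remain. The set $R=V\setminus\bigcup_iY_i$ has size at most $\alpha n/12+n/\sqrt d$, and $L=\Theta(d/\tau)$.

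Call $v$ \emph{good} if $v\notin F$ and $v$ has neighbors in at least $g=\lceil d/(2r)\rceil$ of the reservoirs. If $v\notin F$ is not good, then at least $d/2$ of its neighbors lie in $R$ or in reservoirs where $v$ has $r$ or more neighbors. By Lemma~\ref{lem:collision}, the number of vertices that are not good is at most
$$|F|+\frac2d\Big(d|R|+\frac{dn}{\log^2d}\Big)\le\frac{\alpha n}4.$$
So there are at least $\alpha dn/2$ ordered pairs of adjacent good vertices whose first member is in $W$. A random bipartition yields disjoint sets $W_1\subseteq W$ and $W_2$ of good vertices with $e(W_1,W_2)\ge\alpha dn/8$.

For each good $v$ fix a set $J(v)$ of exactly $g$ indices $i$ such that $v$ has a neighbor in $Y_i$. Let $J_1,J_2$ be independent uniform $(r-1)$-subsets of $\{1,\dots,L\}$, and let $Z_k=\{v\in W_k:J_k\subseteq J(v)\}$. Each vertex of $W_k$ lies in $Z_k$ with probability
$$\beta=\binom g{r-1}\Big/\binom L{r-1}=\Theta(\tau^{r-1}).$$
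As $\tau^{r-1}\ge d^{-1/2}$, we have $D=\Omega(\sqrt d/\log d)$, so $D\ge4\ell_*\ge r$. Also
$$\E\big[e(Z_1,Z_2)-2D(|Z_1|+|Z_2|)\big]\ge\alpha\beta^2dn/8-2D\beta n=2D\beta n.$$
Fix $J_1,J_2$ for which the quantity in brackets is at least $2D\beta n$.

Let $S_0$ be the union of the bases of the reservoirs indexed by $J_1\cup J_2$, and let $Q$ consist of the keys of their blocks. This gives item 1. The helpers of $v\in Z_k$ are one neighbor in each $Y_i$ with $i\in J_k$. In the bipartite graph between $Z_1$ and $Z_2$, delete every edge joining a vertex to one of its helpers, and then repeatedly delete vertices of degree less than $D$. At most $2D(|Z_1|+|Z_2|)$ edges are lost. The remaining graph $H$ thus has at least $2D\beta n$ edges, and its side $Z\subseteq Z_1$ has at least $2D\beta n/d$ vertices.
\end{proof}

\subsection{Reservoirs with larger blocks}

In the next lemma the parameter $\gamma$ controls the density of excited vertices. A smaller $\gamma$ costs fewer seeds and gives a smaller reservoir.

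\begin{lemma}\label{lem:step}
There is a constant $C_1$, depending only on $r$, with the following property. Let $\alpha,s,\ell,\tau$ satisfy the hypotheses of Lemma~\ref{lem:host}. Let $0<\gamma\le2$, let $\ell'\le\ell_*$ be a positive integer, and put
$$\mu=\frac4{\gamma^2},\qquad\tau'=\tau^r\mu^{-\ell'},\qquad s'=2rs+C_1\Big(\Big(\frac\gamma\alpha\Big)^{1/(r-1)}\frac M\ell+\log d\Big).$$
If $\tau'\ge\sqrt\theta$ and $s'\le C_0\sigma$, then $\mathcal R(\alpha,s',\ell',\tau')$ holds.
\end{lemma}
\begin{proof}
Given $W$, apply Lemma~\ref{lem:host}. Let $\rho=2r\gamma/D<1$. Form $S$ by adding to $S_0$ each vertex of $Q$ independently with probability
$$\rho^{1/(r-1)}=O\big((\gamma/\alpha)^{1/(r-1)}\theta/\tau\big).$$
The expected number of added vertices is $O((\gamma/\alpha)^{1/(r-1)}M/\ell)$. For a suitable $C_1$, Chernoff's bound gives $\Pr[|S|>s']\le d^{-3}$.

Let $U$ be the set of vertices of $H$ whose helpers all lie in $\cl S$. For each vertex $v$ of $H$, the event $v\in U$ is increasing in $S$ and has probability at least $\rho$. Let $K_v$ be the vertex set of the component of $v$ in $H[U\cup\{v\}]$. A vertex of $U$ becomes active as soon as one of its $H$-neighbors does, so $K_v$ is an $S$-block with key $v$.

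Start with $Y=\emptyset$. As long as some set $(K_v\cap U\cap Z)\setminus Y$ has at least $\ell'$ elements, add it to $Y$. The final set $Y\subseteq W$ is a disjoint union of $S$-blocks of size at least $\ell'$, and
\begin{equation}\label{eq:max}
|(K_v\cap U\cap Z)\setminus Y|<\ell'\qquad\text{for every vertex $v$ of $H$.}
\end{equation}
It suffices to find an outcome with $|S|\le s'$ and $|Y|\ge\tau'n/d$. The reservoir is then obtained by taking the blocks one at a time and truncating the last.

Let $X$ be the set of vertices $v\in U$ such that either $K_v$ meets $Y$, or at least $D/2$ of the $H$-neighbors of $v$ lie in $\cl{S\cup\{v\}}$. We estimate $\E|X|$ from both sides.

\medskip\noindent\emph{Upper bound.} Suppose $|S|\le s'$. By (\ref{eq:blocks}), the components of $H[U]$ of size at least $\ell_*$ cover fewer than $TM$ vertices. Hence at most $\ell_*|Y|+TM$ vertices of $X$ are of the first kind.

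Let $B$ be the union of a maximal family of disjoint $S$-blocks of size $\ell_*$. Then $|B|<TM$ by (\ref{eq:blocks}), and $|\cl{S\cup\{v\}}\setminus(F\cup B)|<\ell_*\le D/4$ for every $v$. A vertex of the second kind thus has at least $D/4$ neighbors in $B$, and there are at most $4dTM/D$ such vertices.

Outcomes with $|S|>s'$ contribute at most $n/d^3\le M$ to $\E|X|$. If $y_{\max}$ is the largest value of $|Y|$ over outcomes with $|S|\le s'$, we get
\begin{equation}\label{eq:upper}
\E|X|\le\ell_*y_{\max}+6dTM/D.
\end{equation}

\noindent\emph{Lower bound.} Let $\psi(j)=j\mu^j$. Since $\mu\ge1$, this function is increasing on the nonnegative integers, with $\psi(i)+\psi(j)\le\psi(i+j)$ and $\mu\psi(j)\le\psi(j+1)$. Give each vertex of $H$ the weight
$$f(v)=\psi\big(\min\{|K_v\cap Z|,\ell'\}\big).$$
This is an increasing function of $S$. Let every $v\in U\setminus X$ send the amount $f(v)$ to each of its $H$-neighbors outside $\cl{S\cup\{v\}}$. There are at least $D/2$ such neighbors.

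Consider a recipient $w$, and let $K^1,\dots,K^t$ be the components of $H[U]$ that contain a vertex sending to $w$. If $v\in K^i$ sends to $w$, then the closed set $\cl{S\cup\{v\}}$ contains $K^i$ but not $w$. So $w\notin U$, and $w$ has fewer than $r$ neighbors in $K^i$. Put $j_i=|K^i\cap Z|$ and $j=\sum_ij_i$. The sets $K^i$ lie in $K_w$ and avoid $Y$, so $j<\ell'$ by (\ref{eq:max}). Thus $w$ receives at most $r\sum_i\psi(j_i)\le r\psi(j)$. If $w\in Z'$, this is at most $rf(w)$. If $w\in Z$, then $w$ itself is counted in $K_w\cap Z$, so $f(w)\ge\psi(j+1)$ and $w$ receives at most $rf(w)/\mu$.

Put $\Phi=\sum_{v\in Z}\E f(v)$, $\Phi'=\sum_{v\in Z'}\E f(v)$ and $b=\psi(\ell')\,\E|X|$. Harris's inequality gives $\E[\mathbf 1_{v\in U}f(v)]\ge\rho\,\E f(v)$. Comparing the expected amounts sent and received in each direction, we obtain
$$\frac D2(\rho\Phi-b)\le r\Phi',\qquad\frac D2(\rho\Phi'-b)\le\frac r\mu\Phi.$$
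As $\rho D=2r\gamma$ and $\mu=4/\gamma^2$, these inequalities say that
$$\gamma\Phi-\gamma b/\rho\ \le\ \Phi'\ \le\ \gamma\Phi/4+b/\rho.$$
Since $\gamma\le2$, it follows that $b\ge\gamma\rho\Phi/4$. On $Z$ we have $f\ge\psi(1)=\mu$, so $b\ge\rho|Z|/\gamma=2r|Z|/D\ge4r\beta n/d$. That is,
\begin{equation}\label{eq:lower}
\E|X|\ge\frac{4r\beta}{\ell'\mu^{\ell'}}\cdot\frac nd.
\end{equation}

\noindent\emph{Comparison.} We have $\theta\le\tau'^2\le\tau^{2r}\mu^{-\ell'}$. The ratio of $6dTM/D$ to the right side of (\ref{eq:lower}) is therefore
$$O\Big(\frac{T\theta\ell'\mu^{\ell'}}{\alpha\beta^2}\Big)=O\Big(\frac{T\ell_*\tau^2}\alpha\Big)=O(\tau^2\log^{30}d),$$
which is less than $1/2$. Now (\ref{eq:upper}) and (\ref{eq:lower}) give
$$y_{\max}\ge\frac{2r\beta}{\ell_*^2\mu^{\ell'}}\cdot\frac nd=\Omega\Big(\frac1{\tau\log^{30}d}\Big)\cdot\frac{\tau'n}d\ge\frac{\tau'n}d,$$
as needed.
\end{proof}

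It remains to choose the parameters so that both the number of seeds and the loss in $\log(1/\tau)$ are governed by convergent series.

\begin{proof}[Proof of Proposition~\ref{pro:start}]
Let $\kappa=12r^2$, and let $c\le1/24$ be a small positive constant depending on $r$. Let $k=\kappa^I$ be the largest power of $\kappa$ not exceeding $c\log d$. The stages are numbered downwards from $I$ to $0$. Put
$$\alpha_i=\frac{12^{-i}}{24},\qquad\ell_i=k\kappa^{-i},\qquad\gamma_i=\alpha_i\kappa^{-2i(r-1)}.$$
Then $\alpha_i\ge1/(24k)\ge1/\log d$. Let $s_I=0$ and $\tau_I=\tau_*$, and for $0\le i<I$ let
$$s_i=2rs_{i+1}+C_1(\kappa^{1-i}M/k+\log d),\qquad\tau_i=\tau_{i+1}^r(\gamma_i^2/4)^{\ell_i}.$$
Since $r^I\le\sqrt k$ and $\log(4/\gamma_i^2)=O(i+1)$,
$$\log\frac1{\tau_0}=r^I\log\frac1{\tau_*}+k\sum_{i<I}\Big(\frac r\kappa\Big)^i\log\frac4{\gamma_i^2}=O(\sqrt k\log\log d+k),$$
with a constant independent of $c$. Fix $c$ so small that $\tau_0^r\ge\sqrt\theta$ for large $d$. Next,
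$$s_0=C_1\sum_{i<I}(2r)^i(\kappa^{1-i}M/k+\log d)\le C_1(2\kappa M/k+k\log d)=O(\sigma),$$
because $k=\Theta(\log d)$ and $\sigma\ge\log^2d$. Hence $\bar s=2rs_0+C_1(4M/k+\log d)$ is also $O(\sigma)$. Fix $C_0\ge r$ so that $\bar s\le C_0\sigma$.

Every subset of $V\setminus F$ is a $(0,1)$-reservoir, so $\mathcal R(\alpha_I,s_I,\ell_I,\tau_I)$ holds. For all $i$ we have $s_i\le\bar s$ and $\sqrt\theta\le\tau_i\le\tau_*$. Lemma~\ref{lem:step} with $\gamma=\gamma_i$ thus gives $\mathcal R(\alpha_i,s_i,\ell_i,\tau_i)$ for $i=I-1,\dots,0$ in turn.

Apply the lemma once more, with $\alpha=1/2$, $\gamma=2$ and $\ell'=\ell_*$. Now $\mu=1$ and $\tau'=\tau_0^r\ge\sqrt\theta$. We obtain an $(\bar s,\ell_*)$-reservoir $Y\subseteq V\setminus F$ with $|Y|\ge M/\sqrt\theta\ge TM$. It has at most $2|Y|/\ell_*$ blocks. Its base and the keys of its $\sigma$ largest blocks (or of all blocks, if there are fewer) activate at least $\min\{|Y|,\sigma\ell_*/2\}\ge TM$ vertices outside $F$. This contradicts (\ref{eq:H}).
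\end{proof}

\section{Bounds for $m(G,r)$ in spectral expanders}\label{sec:spectral}

\subsection{Upper bound}

\begin{lemma}\label{lem:merge}
Let $A_1,\dots,A_L\ne V$ be closed sets in an $\epsilon$-expander, whose union has size $w\ge8r^2n/(\epsilon d)$. For every $1\le k\le r$, one can choose $k$ of them so that at least
$$n\Big(\frac{\epsilon dw}{8rnL}\Big)^k$$
vertices have $k$ or more neighbors in the union of the chosen sets.
\end{lemma}
\begin{proof}
As $w\le n$ we have $\epsilon d\ge8r^2$, so $|A_i|\le n/2$ by Lemma~\ref{lem:closed}. Let $B_i=A_i\setminus\bigcup_{j<i}A_j$. At least $\epsilon d|B_i|/2$ edges leave $B_i$, so at least $\epsilon dw/4$ distinct edges leave one of these sets. For such an edge, take the least $i$ for which $A_i$ contains one of its ends. This end is in $B_i$. The other end is outside $A_i$, as otherwise both would be in $B_i$.

Let $h(v)$ count the indices $i$ such that $v\notin A_i$ and $v$ has a neighbor in $B_i$. Since $A_i$ is closed, each pair $(v,i)$ accounts for fewer than $r$ of the above edges. So the average of $h$ over $V$ is $\bar h\ge\epsilon dw/(4rn)\ge2r$. In particular $L\ge2r$.

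Choose $k$ distinct indices uniformly. All of them are counted by $h(v)$ with probability at least $(\max\{h(v)-k,0\}/L)^k$. In that case $v$ has $k$ neighbors in the chosen sets, because the $B_i$ are disjoint. By convexity, the expected number of such $v$ is at least $n(\bar h/(2L))^k$.
\end{proof}

Call $S$ \emph{$x$-primed} if at least $xn/d$ vertices have $r-1$ or more neighbors in $\cl S$. Note that this forces $x\le d$. Put $x_*=(32r/\epsilon)^{12}$.

\begin{lemma}\label{lem:amplify}
If $S$ is $x$-primed in an $\epsilon$-expander $G$ and $x\ge x_*$, then
$$m(G,r)\le|S|+O(Mx^{-1/4}+\log\log d).$$
\end{lemma}
\begin{proof}
Let $t=\lceil Mx^{-1/4}\rceil$. We show that adding at most $rt$ seeds makes $S$ contagious or $x^{5/4}$-primed. The lemma follows by iteration: there are $O(\log\log d)$ steps, and $x^{-1/4}$ at least halves in each.

Suppose that $A=\cl S\ne V$. By Lemma~\ref{lem:closed}, $|A|\le xn/(2d)$, so there are at least $xn/(2d)$ excited vertices. Each has $d-r+1\ge d/2$ neighbors outside $A$, and seeding any one of these activates it. Since $t\le2n/d$, the number $L=\lceil2n/(dt)\rceil$ is at most $4n/(dt)$.

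Draw $L$ batches $S_1,\dots,S_L$, each of $t$ independent uniform vertices, and let $A_i=\cl{S\cup S_i}$. An excited vertex lies in some $A_i$ with probability at least $1-1/e$. So we can fix the batches with $w=|\bigcup_iA_i|\ge xn/(4d)\ge8r^2n/(\epsilon d)$. If some $A_i$ equals $V$ we are done. Otherwise Lemma~\ref{lem:merge} applies, and
$$\frac{\epsilon dw}{8rnL}\ge\frac{\epsilon x}{32r}\cdot\frac{dt}{4n}\ge z\theta,\qquad\text{where }z=\frac{\epsilon x^{3/4}}{128r}.$$
The choice of $x_*$ ensures that $\epsilon z^2/2\ge x^{5/4}$.

If $r\ge3$, take $k=r-1$. Adding the $k$ chosen batches makes $S$ a $z^{r-1}$-primed set, and $z^{r-1}\ge z^2\ge x^{5/4}$.

If $r=2$, take $k=2$. Adding the two chosen batches activates a closed set $A'$ of size at least $z^2n/d^2$. If $A'\ne V$ then $|A'|\le n/2$, so at least $\epsilon z^2n/(2d)$ edges leave $A'$. They end at distinct vertices, and so the new seed set is $x^{5/4}$-primed.
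\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $d$ is large, since $m(G,r)\le n$. The graph is an $\epsilon$-expander with $\epsilon=1/\log d$. Apply Proposition~\ref{pro:start} repeatedly, each time taking for $F$ the union of the sets $\cl{S_i}$ found so far. Stop when this union has size $w>n/\sqrt d$. We get sets $S_1,\dots,S_L$, each of size $O(M/\log d)$, with $w\ge LTM$ and $w\ge8r^2n/(\epsilon d)$.

If some $S_i$ is contagious we are done. Otherwise apply Lemma~\ref{lem:merge} to the sets $\cl{S_i}$ with $k=r-1$. As $\epsilon dw/(8rnL)\ge\epsilon T\theta/(8r)$, the union of some $r-1$ of the sets $S_i$ is $x$-primed for
$$x=\frac{\epsilon T}{8r}=\frac{\log^{13}d}{8r}\ge x_*.$$
By Lemma~\ref{lem:amplify}, $m(G,r)=O(M/\log d+\log\log d)=O(M/\log d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $t=\lceil16rx_*M/\epsilon\rceil$. If $t\ge n$, or if $\epsilon d<8r^2$ and hence $n\le d^2M=O(M/\epsilon^2)$, we seed every vertex. Otherwise partition $V$ into $L\le2n/t$ parts of size at most $t$. We may assume that none is contagious. Apply Lemma~\ref{lem:merge} to their closures, with $w=n$ and $k=r-1$. Since $\epsilon d/(8rL)\ge x_*\theta$, the union of some $r-1$ parts is $x_*$-primed. Lemma~\ref{lem:amplify} completes the proof.
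\end{proof}

\subsection{Lower bound}

The following is the first moment argument of \cite{CFKR,FKR}. It uses two facts about the configuration model, both recorded in \cite{CFKR}. First, any $j<(nd-1)/4$ given pairs of vertices are all edges with probability at most $(2d/n)^j$. Second, for fixed $d$ the model is simple with probability bounded away from zero, and conditioned on this it is uniform.

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
Let $t=\lfloor e^{-5}M\rfloor$, $s=\lfloor t/(r\ln(e^5d))\rfloor$ and $j=r(t-s)\ge t$. We may assume $d\ge r$, as otherwise $m(G,r)=n$; then $j<(nd-1)/4$. If $s$ seeds are contagious, then they and the next $t-s$ activated vertices span at least $j$ edges. The probability that some $t$ vertices span $j$ distinct edges is at most
$$\binom nt\binom{\binom t2}j\Big(\frac{2d}n\Big)^j\le\Big(\frac{en}t\Big)^t\Big(\frac{etd}n\Big)^{r(t-s)}=\Big(e^{r+1}\Big(\frac tM\Big)^{r-1}\Big)^t\Big(\frac n{etd}\Big)^{rs}.$$
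The first factor on the right is at most $e^{-2t}$. For large $n$ the second is at most $(e^5d)^{rs}\le e^t$. Hence $m(G,r)>s$ with probability $1-o(1)$.
\end{proof}

\section{Random seeds in spectral expanders}

Different vertices may be activated with very different probabilities. We handle this by normalizing each indicator to have mean one.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Since $p<1$, we have $\epsilon d>20r^2$. Let $A_t$ be the active set after $t$ generations. Choose $t\le d/p$ with $\E|A_{t+1}\setminus A_t|\le pn/d$. One seed affects $|A_t|$ by at most $(d+1)^t$, which is bounded independently of $n$. So $|A_t|$ is within $n/8$ of its mean with probability $1-o(1)$. If $\E|A_t|\ge n/4$, Lemma~\ref{lem:closed} finishes the proof. We suppose that $\E|A_t|<n/4$ and derive a contradiction for large $n$.

Put $a_v=\Pr[v\in A_t]\ge p$, $\delta_v=\Pr[v\in A_{t+1}\setminus A_t]$ and $g_v=\mathbf 1_{v\in A_t}/a_v$. With probability $1-o(1)$ we have $|A_t|\le n/2$. In that case, integrating (\ref{eq:exp}) over the level sets of $g$ gives $\sum_{uv\in E}|g_u-g_v|\ge\frac{\epsilon d}2\sum_vg_v$. Since $\E g_v=1$ and $g_v\le1/p$,
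\begin{equation}\label{eq:gradient}
\sum_{uv\in E}\E|g_u-g_v|\ge(1/2-o(1))\epsilon dn.
\end{equation}

For an upper bound, charge each edge $uv$ to an end $v$ with $a_v\le a_u$. Then $g_u>g_v$ exactly when $u\in A_t$ and $v\notin A_t$. As $g_u$ and $g_v$ have the same mean,
$$\E|g_u-g_v|=2\Pr[u\in A_t,\ v\notin A_t]/a_u\le2.$$

Fix $v$ and let $\eta=(a_v+\delta_v)^{1/r}$. Scan the neighbors of $v$, starting with an empty group. Add each neighbor to the current group if the probability that the group meets $A_t$ stays at most $\eta$. Otherwise set this neighbor aside and open a new empty group. If $r$ neighbors were set aside, we would have $r$ disjoint sets of neighbors, each meeting $A_t$ with probability more than $\eta$. Harris's inequality would give $\Pr[v\in A_{t+1}]>\eta^r=a_v+\delta_v$, which is false. So at most $r-1$ neighbors are set aside, and there are at most $r$ groups.

If $v\notin A_{t+1}$, then $v$ has fewer than $r$ neighbors in $A_t$. Hence the sum of $\Pr[u\in A_t,\ v\notin A_t]$ over the grouped neighbors $u$ is at most $r^2\eta+d\delta_v$. Moreover
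$$r^2\eta/a_v\le r^2p^{-(r-1)/r}(1+\delta_v/p)=\frac{\epsilon d}{20}(1+\delta_v/p).$$
Using $\sum_v\delta_v\le pn/d$, we see that the left side of (\ref{eq:gradient}) is at most
$$2\sum_v\Big(r-1+\frac{\epsilon d}{20}\Big(1+\frac{\delta_v}p\Big)+\frac{d\delta_v}p\Big)\le2n\Big(r+\frac{\epsilon d}{10}\Big)\le\frac{\epsilon dn}4.$$
This contradicts (\ref{eq:gradient}).
\end{proof}

\section{Contagious sets in graphs with no short cycles}

Here $r=2$. We add one seed per round and let the cascade finish, so between rounds every inactive vertex has at most one active neighbor.

The algorithm records some directed edges of $G$, which we call \emph{arcs}. An \emph{$(a,c)$-core} is a nonempty set of arcs in which every tail has out-degree at least $a$ and every head has in-degree at least $c$. It is \emph{live} if all its vertices are inactive.

\begin{lemma}\label{lem:core}
Let $a,b,c$ be positive integers. Suppose that arcs are added to an initially empty set $\Gamma$ in certain rounds, so that:
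\begin{enumerate}
\item all arcs out of a given vertex are added in the same round;
\item both ends of an arc are inactive at the start of the round that adds it;
\item no vertex receives more than $b$ arcs in one round;
\item $\Gamma$ contains no live $(a,c)$-core at the start of any of these rounds.
\end{enumerate}
If in the end $\Gamma$ has $n_1$ tails and $n_2$ heads, then $|\Gamma|\le an_1+(b+c)n_2$.
\end{lemma}
\begin{proof}
Repeatedly delete the arcs out of a vertex of out-degree at most $a$, or the arcs into a vertex of in-degree at most $b+c$. If the bound fails, an $(a+1,b+c+1)$-core remains. Consider the last round that contributed to this core, and remove its contribution. We get an $(a+1,c+1)$-core with the same heads, one of which is inactive at the start of that round. Now remove all arcs with an end that is active at that moment. An inactive vertex loses at most one arc in each direction. What remains is a live $(a,c)$-core, contrary to item 4.
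\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
We may assume that $d$ is large and divisible by 8. At the start of a round let $A\ne V$ be the active set, let $C_v=\cl{A\cup\{v\}}\setminus A$, and let $\ell=\max_v|C_v|$.

If $\ell\ge d/100$, seed a vertex $w$ with $|C_w|=\ell$. Any $k=\lceil d/100\rceil$ vertices of $C_w$ have together at least $k(d-1)-\binom k2=\Omega(d^2)$ neighbors outside $A$, as there are no 4-cycles. Each of these starts the round inactive and gains an active neighbor, which can happen to a vertex only twice. So there are $O(n/d^2)$ such rounds.

Let $x_0=1$ and $x_{j+1}=\lfloor2x_j^{5/4}\rfloor$. A round with $\ell<d/100$ has \emph{level} $j$ if $x_j\le\ell<x_{j+1}$. There are $O(\log\log d)$ levels. Fix a level $j$ and put $x=x_j$. Let $y=\lceil x^{3/4}\rceil$ and $z=\lceil x^{1/2}\rceil$ if the girth is at least 7, and let $y=z=x$ otherwise. In both cases $2yz\ge x_{j+1}$. The level has two arc sets of its own, $\Gamma$ and $\Delta$, initially empty.

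In each round of this level we choose a seed $w$, a set $X\subseteq C_w$, and a set $B$ of neighbors of $X$ that remain inactive. Each vertex of $B$ has exactly one neighbor in $A\cup C_w$, its \emph{parent}, and so it first becomes excited in this round. A vertex that remains inactive has at most $|X|$ neighbors in $B$, since there are no 4-cycles. There are two kinds of round.

\medskip\noindent\emph{Ordinary round: $\Gamma$ contains no live $(d/8,5y)$-core.} Seed a vertex $w$ with $|C_w|=\ell$. Take $X\subseteq C_w$ of size $x$, and let $B$ consist of all its neighbors that remain inactive. Then $|B|\ge x(d-1-\ell)\ge xd/2$. For each $u\in B$, add to $\Gamma$ arcs from $u$ to $d/2$ neighbors that remain inactive, in such a way that no vertex receives more than $y$ arcs. This is automatic if $y=x$. If the girth is at least 7, there is at most one path of length 3 from $u$ to each vertex of $X$. Hence at most $x$ inactive neighbors of $u$ have a second neighbor in $B$, and we avoid them.

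\medskip\noindent\emph{Core round: $\Gamma$ contains a live $(d/8,5y)$-core $\Gamma_0$.} Seed a head $w$ of $\Gamma_0$, and let $X$ consist of $y$ of its in-neighbors in $\Gamma_0$. These are excited, so $X\subseteq C_w$. Let $B$ consist of their out-neighbors in $\Gamma_0$ that remain inactive. Then $|B|\ge y(d/8-\ell)\ge yd/10$. Each $v\in B$ has at least $5y-1\ge4y$ in-neighbors in $\Gamma_0$ that remain inactive. Add to $\Delta$ arcs from $v$ to $4y$ of them. No vertex receives more than $z$ arcs. This is automatic if $z=y$. If the girth is at least 7, each new arc $(v,u)$ gives a path of length 3 from $w$ to $u$ through the parent of $v$ and then $v$, so $u$ receives at most one arc.

\medskip
We now count the rounds. Let $P$ and $P'$ be the final sets of tails of $\Gamma$ and $\Delta$. Lemma~\ref{lem:core} gives $|P|d/2\le|P|d/8+6yn$, so $|P|\le16yn/d$.

At the start of a round of level $j$, the set $\Delta$ contains no live $(y+1,2z)$-core. Indeed, all vertices of such a core would be excited. A head $u$ would have $2z$ in-neighbors, each with $y$ out-neighbors other than $u$. These $2yz$ vertices would be distinct, as there are no 4-cycles, and they would lie in $C_u$. This contradicts $\ell<x_{j+1}$. All heads of $\Delta$ lie in $P$, so Lemma~\ref{lem:core} gives $4y|P'|\le(y+1)|P'|+3z|P|$. Hence $|P'|\le24zn/d$.

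The number of rounds of level $j$ is therefore at most
$$\frac{2|P|}{xd}+\frac{10|P'|}{yd}=O\Big(\Big(\frac yx+\frac zy\Big)\frac n{d^2}\Big).$$
This is always $O(n/d^2)$, which proves the first assertion. If the girth is at least 7, it is $O(x_j^{-1/4}n/d^2)$. Since $x_j\ge2^j$, summing over the levels proves the second.
\end{proof}

\end{document}
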